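\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\title[Congruent packings of bodies with octahedral symmetry]{The density of congruent packings of high-dimensional convex bodies with octahedral symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}[1]{\textit{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
We determine which convex bodies having the symmetries of the $n$-cube can be packed with density $e^{-o(n)}$ when arbitrary rotations are allowed. They are exactly those which agree with a cube up to a factor $e^{o(n)}$ in volume, and for them lattice packings suffice. In particular, congruent $l^p_n$-balls pack with density at most $e^{-cn/p+o(n)}$ for every finite~$p$.

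We also find the congruent packing density up to a factor $1+O(e^{-cn})$ for a family of Archimedean polytopes whose density is exponentially small. It is attained asymptotically by a lattice, as the conjecture of Torquato and Jiao suggests. The main technical contribution is an entropy method for counting separating hyperplanes which does not depend on the orientations of the bodies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How densely can one pack congruent copies of a given solid? Hales~\cite{Hales} answered this for the three-dimensional ball, but for almost every other solid that does not tile space the answer is unknown. Torquato and Jiao~\cite{TJ} conjecture that a centrally symmetric Platonic or Archimedean solid has no packing denser than its best lattice packing. The simulations of Jiao, Stillinger, and Torquato~\cite{JST} point the same way for the three-dimensional superballs, where
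\[
B^p_n=\{y\in\R^n: |y_1|^p+\dots+|y_n|^p\le 1\}.
\]

Dostert, Guzm\'an, Oliveira, and Vallentin~\cite{DGOV} evaluate the Cohn-Elkies bound~\cite{CE} for solids whose difference body has the symmetry of the octahedron. For translative packings they come close to the known lattice densities. Among the directions they propose are the behavior in high dimensions and packings with rotations. In this paper we take up both.

For a convex body $K\subseteq\R^n$, let $\delta(K)$ be the supremum of the upper densities of packings of congruent copies of $K$, and let $\delta_L(K)$ be the same supremum over lattice packings. The corresponding \defi{packing exponents} are
\[
\gamma(K)=-\tfrac1n\log\delta(K)\quad\text{and}\quad\gamma_L(K)=-\tfrac1n\log\delta_L(K).
\]
We say that $K$ has \defi{octahedral symmetry} if it is invariant under the reflection group $\mathsf B_n$ of signed permutation matrices. We write $Q=[-1,1]^n$.

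Even for the ball the limiting exponent is unknown; for upper bounds on the density see Kabatiansky and Levenshtein~\cite{KL} and Zubrilina~\cite{Zub}. For \emph{translates} of $B^p_n$ with $p>2$, van der Corput and Schaake~\cite{CS} prove the upper bound $2^{-n/p+o(n)}$, which Sah, Sawhney, Stoner, and Zhao~\cite{SSSZ} improve. Rush and Sloane~\cite{RS} and Elkies, Odlyzko, and Rush~\cite{EOR} construct dense lattice packings from codes.

Much less is known when rotations are allowed. G.~Fejes T\'oth and Kuperberg~\cite{FK} extend Blichfeldt's method~\cite{Bl} to congruent packings, and Fejes T\'oth, Fodor, and V\'igh~\cite{FFV} show that $\delta(B^1_n)$ is exponentially small. These arguments rely on a large Euclidean ball inside the body. For $p>2$ the inradius of $B^p_n$ is smaller than the radius of a ball of the same volume by a factor of order $n^{1/2-1/p}$, and we know of no earlier exponential bound on $\delta(B^p_n)$ for any $p>2$.

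\subsection{New bounds for congruent packings}

Throughout, $c$ and $C$ denote positive absolute constants.

\subsubsection{Bodies with octahedral symmetry}

Let $K$ have octahedral symmetry. Among the points $v\in K$ with $v_1\ge\dots\ge v_n\ge v_{n+1}:=0$, exactly one maximizes the product of the gaps $v_m-v_{m+1}$. Let $V(K)$ be the variance of the $n$ numbers $\log(v_m-v_{m+1})$. For the cube all gaps are equal and $V=0$. For the cross polytope the gaps are $1/(mn)$ and $V\to1$. This number controls both packing exponents.

\begin{theorem}\label{thm:main}
There is a sequence $\eps_n\to0$ such that every convex body $K\subseteq\R^n$ with octahedral symmetry satisfies
\[
c\,V(K)-\eps_n\le\gamma(K)\le\gamma_L(K)\le C\,V(K)^{1/4}+\eps_n.
\]
\end{theorem}

\begin{corollary}\label{cor:cube}
For convex bodies $K_n\subseteq\R^n$ with octahedral symmetry the following are equivalent:
\begin{enumerate}
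\item[(i)] $\delta(K_n)=e^{-o(n)}$,
\item[(ii)] $\delta_L(K_n)=e^{-o(n)}$,
\item[(iii)] $V(K_n)\to0$,
\item[(iv)] $\vol(K_n\cap t_nQ)\ge e^{-o(n)}\vol(K_n\cup t_nQ)$ for some numbers $t_n>0$.
\end{enumerate}
\end{corollary}

The equivalence of (i) and (ii) is a weak form of the Torquato-Jiao principle for the whole class. If all lattice packings are exponentially sparse, then so are all packings.

\subsubsection{Superballs}

\begin{corollary}\label{cor:superballs}
For every fixed $p\in[1,\infty)$ we have $\delta(B^p_n)\le e^{-cn/p+o(n)}$.
\end{corollary}

Up to the value of $c$, this extends the bound of van der Corput and Schaake to congruent packings. The lattices of~\cite{EOR} have exponent $O(\log\log p/p)$ as $p\to\infty$, so the dependence on $p$ is best possible up to a factor $\log\log p$.

\subsubsection{Archimedean polytopes}

For $1\le k<n$ let $A_{n,k}$ be the convex hull of the $\mathsf B_n$-orbit of
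\[
(\underbrace{1,\dots,1}_{k},\underbrace{\sqrt2-1,\dots,\sqrt2-1}_{n-k}).
\]
All its edges have the same length, and it is a uniform polytope obtained by Wythoff's construction. The solids $A_{3,1}$ and $A_{3,2}$ are the rhombicuboctahedron and the truncated cube.

\begin{theorem}\label{thm:exact}
Let $K\subseteq Q$ be a convex body which contains either $A_{n,k}$ for some $k\ge0.29n$, or the body $Q\cap\sqrt{0.3n}\,B^2_n$. Then
\[
2^{-n}\vol K\le\delta_L(K)\le\delta(K)\le\bigl(1+O(e^{-cn})\bigr)\,2^{-n}\vol K.
\]
\end{theorem}

So the lattice $2\Z^n$ is asymptotically optimal among all congruent packings, although it may leave almost all of space empty. Indeed, by Hoeffding's inequality the density $2^{-n}\vol K$ is exponentially small for $A_{n,k}$ if $\limsup k/n<1-1/\sqrt2=0.2928\ldots$, and it is below $e^{-0.002n}$ for the second body. To our knowledge these are the first bodies with exponentially small congruent packing density for which the packing exponent has been determined.

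\subsection{Strategy of the proofs}

Following L.~Fejes T\'oth's approach in the plane~\cite{LFT}, we enlarge each body to a cell bounded by the hyperplanes separating it from its neighbors. We then take a random point $Y$ from a distribution with more entropy than the body allows, and show that $Y$ usually stays in the cell. A hyperplane can cut off $Y$ only if its normal predicts the positions and signs of the large coordinates of $Y$. If there are too few neighbors, then all predictions fail.

For Theorem~\ref{thm:exact} it is enough to count neighbors by volume, and we do this in Section~\ref{sec:exact}. In Section~\ref{sec:profiles} we reduce a general body to a function of one variable. There are then too many neighbors, so we keep only those which are plausible after observing $Y$ with Gaussian noise. The noise is rotation invariant, and hence the orientations of the bodies play no role. In Section~\ref{sec:noise} we compare the number of plausible neighbors with the uncertainty that remains about $Y$. The arguments there are modeled on list decoding and on Shannon's rate-distortion theory; for the facts on entropy that we use see Cover and Thomas~\cite{CT}. In Section~\ref{sec:flatten} we increase the entropy of $Y$ in many small steps.

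\subsection{Future research}

Our results are asymptotic and do not settle any three-dimensional case of the Torquato-Jiao conjecture. We have not optimized the constants. Is $\gamma_L(K)-\gamma(K)=o(1)$ for all bodies with octahedral symmetry? For which $k/n$ does the cubic lattice cease to be optimal for $A_{n,k}$?

The method says nothing about the regular simplex, whose cell needs only $n+1$ hyperplanes. For upper bounds in this case see Jiao and Shan~\cite{JS}. Is its congruent packing density exponentially small?

\section{Separating hyperplanes and optimality of the cubic lattice}\label{sec:exact}

We write $|y|$ for the Euclidean norm. By $y_1^*\ge\dots\ge y_n^*$ we denote the numbers $|y_i|$ in decreasing order, and we put $y^*_{n+1}=0$ and $S_m(y)=y_1^*+\dots+y_m^*$.

Consider a packing by bodies $\varphi_j(K)$, where the $\varphi_j$ are isometries, and put $c_j=\varphi_j(0)$. Its \defi{point density} $\rho$ is its upper density divided by $\vol K$. For $j\ne l$ fix disjoint open half-spaces $H_{jl}\supseteq\varphi_j(K^\circ)$ and $H_{lj}\supseteq\varphi_l(K^\circ)$. Suppose that measurable sets $D_j$ lie within a bounded distance of the points $c_j$ and cover no point more than $M$ times. Then
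\begin{equation}\label{eq:gauge}
\rho\le M/\inf\nolimits_j\vol D_j .
\end{equation}

``With high probability'' means with probability tending to $1$ as $n\to\infty$, uniformly in the packing and in $j$, while all other parameters stay fixed.

\subsection{Half-spaces containing an orbit polytope}

For $v\neq0$ let $P(v)$ be the convex hull of the $\mathsf B_n$-orbit of $v$.

\begin{lemma}\label{lem:signs}
Let $H$ be an open half-space containing $P(v)^\circ$. There are vectors $z^{(1)},\dots,z^{(n)}\in\{0,\pm1\}^n$, where $z^{(m)}$ has exactly $m$ nonzero entries, such that every $y\notin H$ satisfies $z^{(m)}\cdot y\ge S_m(v)$ for some $m$.
\end{lemma}

\begin{proof}
Let $H=\{y:\alpha\cdot y<\beta\}$. By symmetry assume $\alpha=\alpha^*$, and let $z^{(m)}$ be the indicator vector of $\{1,\dots,m\}$. Then $\alpha=\sum_m(\alpha^*_m-\alpha^*_{m+1})z^{(m)}$ and $\beta\ge\alpha\cdot v^*=\sum_m(\alpha^*_m-\alpha^*_{m+1})S_m(v)$. The coefficients are nonnegative and not all zero.
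\end{proof}

In particular $y\in P(v)^\circ$ if $S_m(y)<S_m(v)$ for all $m$. This is the signed form of Rado's description of the permutohedron~\cite{Rado}. If $K=P(v)$, we write $z^{(m)}_{jl}$ for the vectors belonging to the half-space $\varphi_j^{-1}(H_{jl})$.

For $a\ge0$ let $q_a(t)=\sgn t$ if $|t|>a$, and $q_a(t)=0$ otherwise. We regard $z\in\{0,\pm1\}^n$ as a prediction of the numbers $q_a(y_i)$, with \defi{loss}
\[
L_a(y,z)=\sum_{i=1}^n\ell_a(y_i,z_i),\qquad \ell_a(t,q)=(|t|-a)_++a|q|-qt.
\]
One checks directly that $\ell_a(t,q)=\ell_a(-t,-q)\ge0$ and that
\begin{equation}\label{eq:loss}
\ell_a(t,q)\ge|t-a|\quad\text{if exactly one of $t>a$ and $q=1$ holds.}
\end{equation}

\begin{lemma}\label{lem:chernoff}
Let $Y_1,\dots,Y_n$ be independent with a common density bounded by $1/2$. Let $p_{-1},p_0,p_1\ge p>0$ satisfy $\Prob(q_a(Y_1)=q)\le p_q$. Then for all $z\in\{0,\pm1\}^n$ and $D,h>0$,
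\[
\Prob\Bigl(L_a(Y,z)\le Dn\ \text{ and }\ \prod_ip_{q_a(Y_i)}\le e^{-hn}\Bigr)\le e^{-(h-2\sqrt{D/p})n}.
\]
\end{lemma}

\begin{proof}
For $\theta>0$ consider $e^{-\theta\ell_a(Y_i,z_i)}/p_{q_a(Y_i)}$. The event $q_a(Y_i)=z_i$ contributes at most $1$ to its mean. By~\eqref{eq:loss} the complement contributes at most $1/(p\theta)$. On the event in the lemma the product of these $n$ variables is at least $e^{(h-\theta D)n}$. Apply Markov's inequality with $\theta=(pD)^{-1/2}$.
\end{proof}

\subsection{Counting neighbors}

\begin{lemma}\label{lem:count}
Fix $\lambda,r>0$. Suppose that $K$ has octahedral symmetry and contains at least half of the volume of $\lambda Q$. Given $j$, let $N$ be the number of indices $l$ for which there is an $x\in Q$ with
\begin{equation}\label{eq:near}
|x|^2\le0.34n\quad\text{and}\quad|w|^2-\tfrac{2\lambda}3\,x\cdot w+\tfrac{\lambda^2}3n\le rn,\qquad\text{where }w=\varphi_l^{-1}(c_j).
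\end{equation}
Then $\frac1n\log N\le\frac12\log(2\pi er)-\log(2\lambda)+0.066+o(1)$.
\end{lemma}

\begin{proof}
Given such $l$ and $x$, let $T\in Q$ be random with density $2^{-n}\prod_i(1+x_it_i)$. The $|T_i|$ are independent and uniform, so $\lambda T\in K$ with probability at least $1/2$. Since $\E T=x/3$, we have $\E|\lambda T-w|^2\le rn$. Moreover,
\[
\E\log(1+x_iT_i)=\sum_{k\ge1}\frac{x_i^{2k}}{(2k-1)2k(2k+1)}\le\bigl(\log2-\tfrac12\bigr)x_i^2,
\]
and $0.34(\log2-\frac12)<0.066$. Both $|\lambda T-w|^2$ and $\sum_i\log(1+x_iT_i)$ have variance $O(n)$, because $|w|^2=O(n)$.

So with probability at least $1/3$ the point $\lambda T$ lies in $K$, lies within distance $\sqrt{(r+o(1))n}$ of $w$, and lies where its density is at most $(2\lambda)^{-n}e^{0.066n}$. Hence $\varphi_l(K)$ occupies volume at least $\frac13(2\lambda)^ne^{-0.066n}$ of the ball of that radius about $c_j$. The bodies do not overlap, and a ball of radius $\sqrt{rn}$ has volume at most $(2\pi er)^{n/2}$.
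\end{proof}

To verify~\eqref{eq:near} we use the following identity, valid for $x=\varphi_l^{-1}(y)$ and any $y\in\R^n$:
\begin{equation}\label{eq:identity}
|w|^2-\tfrac{2\lambda}3x\cdot w=\bigl(1-\tfrac{2\lambda}3\bigr)|y-c_l|^2+|y-c_j|^2-\bigl(2-\tfrac{2\lambda}3\bigr)(y-c_j)\cdot(y-c_l).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:exact}}

The lattice $2\Z^n$ gives the lower bound. It remains to show $\rho\le(1+O(e^{-cn}))2^{-n}$ when $K$ is one of the two bodies named in the theorem.

Put $a=\sqrt2-1$, $p_0=a$, and $p_{\pm1}=(1-a)/2>0.29$. Let $E$ be the set of $y\in Q^\circ$ with
\[
|y|^2\le0.3334n,\qquad\sum_i(|y_i|-a)_+\le0.1716n,\qquad-\sum_i\log p_{q_a(y_i)}\ge1.08n.
\]
For a uniform point of $Q$ the means per coordinate are $1/3$, $0.17157\ldots$, and $1.084\ldots$\,. So $\vol E=(1-O(e^{-cn}))2^n$ by Hoeffding's inequality.

Call $l\ne j$ a neighbor of $j$ if $\varphi_l(E)$ meets $\varphi_j(E)$. Let $D_j$ be the intersection of $\varphi_j(E)$ with the half-spaces $H_{jl}$ of all neighbors. The sets $D_j$ are pairwise disjoint. By~\eqref{eq:identity} and Cauchy-Schwarz, every neighbor satisfies~\eqref{eq:near} with $r=1.223$, for any $\lambda\in[0.9,1]$. If $K$ contains half of $\lambda Q$ and $n$ is large, then $j$ has at most $\lambda^{-n}e^{0.893n}$ neighbors. By~\eqref{eq:gauge} it suffices to show that together they cut off an exponentially small part of $E$.

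\emph{The polytope.} A vertex $v$ of $A_{n,k}$ has $S_m(v)=\min\{m,\,k(1-a)+am\}$. Thus
\[
A_{n,k}=\Bigl\{y\in Q:\sum_i(|y_i|-a)_+\le k(1-a)\Bigr\},
\]
and $k(1-a)>0.1698n$. We may take $\lambda=0.995$, since $(\lambda-a)^2/(2\lambda)<0.1696$. So there are at most $e^{0.9n}$ neighbors.

If $y\in E$ and $\varphi_j(y)\notin H_{jl}$, then $z^{(m)}_{jl}\cdot y\ge S_m(v)$ for some $m$. The left side is less than $m$, so it is at least $k(1-a)+am$. Therefore $L_a(y,z^{(m)}_{jl})\le0.0018n$. By Lemma~\ref{lem:chernoff}, one neighbor cuts off volume at most $ne^{-0.92n}2^n$.

\emph{The second body.} We may take $\lambda=0.948$, since $\lambda^2/3<0.3$. So there are at most $e^{0.95n}$ neighbors. Write $\varphi_j^{-1}(H_{jl})=\{y:\alpha\cdot y<\beta\}$. The support function of $K$ is the infimal convolution of those of the cube and the ball. Hence $\alpha=\alpha'+\alpha''$ with $\|\alpha'\|_1+\sqrt{0.3n}\,|\alpha''|\le\beta$.

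If $y\in E$ and $\alpha\cdot y\ge\beta$, then $\alpha''\ne0$ and $\alpha''\cdot y\ge\sqrt{0.3n}\,|\alpha''|$. So $y$ lies within distance $\sqrt{0.0334n}$ of $\sqrt{0.3n}\,\alpha''/|\alpha''|$. One neighbor therefore cuts off volume at most $(2\pi e\cdot0.0334)^{n/2}\le e^{-0.97n}2^n$. \qed

\section{Reduction to a function of one variable}\label{sec:profiles}

\subsection{Profiles}

Let $W\colon(0,1]\to(0,\infty)$ be nondecreasing. We call $W$ \defi{regular} if $W(0+)>0$, and a \defi{profile} if it is concave. A profile is continuous and satisfies $W(\theta u)\ge\theta W(u)$ for $0<\theta\le1$. For $W$ of either kind put
\[
x_W(u)=\int_u^1\frac{dv}{W(v)},\qquad G_W(u)=\int_0^ux_W(v)\,dv,\qquad h(W)=\log2-\int_0^1\log W(u)\,du,
\]
and let $V(W)$ be the variance of $\log W$ on $(0,1]$.

If $\xi$ is uniform on $(0,1)$ and the sign is random, then $\pm x_W(\xi)$ has an even density $f_W$. It is nonincreasing on $[0,\infty)$, satisfies $f_W(x_W(u))=W(u)/2$, and has entropy $h(W)$. Let $Y^W\in\R^n$ have independent coordinates with this density. Finally, let $P_n(W)=P(v)$, where $v_i$ is the mean of $x_W$ on $[(i-1)/n,i/n]$. Thus $S_m(v)=nG_W(m/n)$.

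Let $W$ be regular. We call $y$ \defi{$W$-typical} if $|y_i^*-x_W(i/n)|\le n^{-1/3}$ for all $i$. Since $x_W$ is Lipschitz, the Dvoretzky-Kiefer-Wolfowitz inequality~\cite{DKW} shows that $Y^W$ is $W$-typical with high probability. As $G_W(u)\ge uG_W(1)$, typical vectors satisfy
\begin{equation}\label{eq:typical}
S_m(y)\le nG_W(m/n)+mn^{-1/3}\le(1+o(1))\,nG_W(m/n)
\end{equation}
uniformly in $m$. The law of large numbers for $\log f_W$ gives
\begin{equation}\label{eq:aep}
\vol D\ge e^{nh(W)-o(n)}\quad\text{whenever }\Prob(Y^W\in D)\ge1/2.
\end{equation}

So the volume bound for packings of $P_n(W)$ is $\rho\le e^{-nh(W)+o(n)}$. Our main estimate improves on it, and is proved in Section~\ref{sec:flatten}.

\begin{theorem}\label{thm:profile}
Let $W$ be a profile. Every packing of congruent copies of $P_n(W)$ has point density at most $\exp(-n(h(W)+cV(W))+o(n))$.
\end{theorem}

\subsection{The profile of a sequence of bodies}

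Let $K$ have octahedral symmetry and let $v$ be the point defining $V(K)$. Put $\omega_0=0$ and $\omega_m=1/(n(v_m-v_{m+1}))$, and scale $K$ so that $\omega_n=1$. Put $w_m=\omega_m-\omega_{m-1}$.

The gradient of $\sum_m\log(y_m-y_{m+1})$ at $v$ is $nw$. By optimality, $w\cdot y\le w\cdot v=1$ for all $y\in K$. Applying this to the orbit of $v$ gives $w_1\ge\dots\ge w_n\ge0$. So the sequence $\omega_m$ is concave and nondecreasing, $m/n\le\omega_m\le1$, and the norm with unit ball $K$ satisfies
\begin{equation}\label{eq:lorentz}
\|y\|_K\ge w\cdot y^*=\sum_m\omega_m(y^*_m-y^*_{m+1}).
\end{equation}

\begin{lemma}\label{lem:limit}
Let $K_n\subseteq\R^n$ be bodies with octahedral symmetry, scaled as above, where $n$ runs through an infinite set. There are a subsequence and a profile $W$ with $W(1)=1$ such that
\begin{enumerate}
\item[(i)] $\omega_{\lceil un\rceil}\to W(u)$ for $0<u\le1$, and $V(K_n)\to V(W)$;
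\item[(ii)] for each $\theta>0$, the body $K_n$ contains $P_n(W+\theta)$ for large $n$, and contains $Y^{W+2\theta}$ with high probability;
\item[(iii)] $\frac1n\log\vol K_n\to h(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Helly's selection theorem to the piecewise linear functions with value $\omega_m$ at $m/n$. The limit is a profile, and (i) follows by dominated convergence.

By monotonicity and the uniform continuity of $W$, for large $n$ we have $\omega_{\lceil un\rceil}\le W(u)+\theta$ for all $u$. Hence
\[
v_i=\int_{(i-1)/n}^1\frac{du}{\omega_{\lceil un\rceil}}\ge x_{W+\theta}\Bigl(\frac{i-1}n\Bigr),
\]
and $K_n\supseteq P(v)\supseteq P_n(W+\theta)$. The rest of (ii) follows from~\eqref{eq:typical}, because $G_{W+\theta}\ge\frac{1+2\theta}{1+\theta}G_{W+2\theta}$.

The lower bound in (iii) follows from (ii) and~\eqref{eq:aep} as $\theta\to0$. For the upper bound, the set $\{y:w\cdot y^*\le1\}$ contains $K_n$ and consists of $2^nn!$ simplices of volume $1/(n!\prod_m\omega_m)$.
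\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem were false, one of its inequalities would fail by a fixed amount along a sequence as in Lemma~\ref{lem:limit}. So it suffices to treat such a sequence. Theorem~\ref{thm:profile} for $W+\theta$, with $\theta\to0$, gives $\liminf\gamma(K_n)\ge cV(W)$.

For lattice packings we use a random linear code, in the manner of~\cite{RS,EOR}. Fix $0<u\le1$ and let $N$ be the number of $z\in\Z^n$ with $\|z\|_1\le un$. Taking $t=u/2$ we get
\[
N\le t^{-un}\Bigl(\frac{1+t}{1-t}\Bigr)^n\le e^{C\sqrt u\,n}.
\]
Choose a prime $p$ with $N<p\le2N$. No nonzero vector among these is divisible by $p$, so a random linear form modulo $p$ vanishes on it with probability $1/p$. Hence there is a lattice $\Lambda\subseteq\Z^n$ of index at most $p$ whose nonzero vectors have $\|z\|_1>un$.

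For such a vector let $n_k$ be the number of entries with $|z_i|\ge k$. By~\eqref{eq:lorentz} and concavity,
\[
\|z\|_{K_n}\ge\sum_{k\ge1}\omega_{n_k}\ge\omega_{\min\{n,\|z\|_1\}}\ge\omega_{\lceil un\rceil}.
\]
So $(2/\omega_{\lceil un\rceil})\Lambda$ is a packing lattice for $K_n$, and
\[
\limsup\gamma_L(K_n)\le C\sqrt u+\int_0^1\log W-\log W(u)\le C\sqrt u+\sqrt{V(W)/u}.
\]
The last step is Chebyshev's inequality together with the monotonicity of $W$. Take $u=\min\{1,V(W)^{1/2}\}$, or let $u\to0$ if $V(W)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
Theorem~\ref{thm:main} shows that (i), (ii), and (iii) are equivalent. To compare (iii) with (iv) we may again pass to a subsequence as in Lemma~\ref{lem:limit}.

If $V(W)=0$, then $W=1$. So $\vol K_n=2^{n+o(n)}$, and $K_n$ contains most of $tQ$ for every fixed $t<1$. This gives (iv).

Conversely, (iv) forces $t_n\to t=\exp(-\int\log W)$. Since $K_n$ contains a fraction $e^{-o(n)}$ of $t_nQ$, the Dvoretzky-Kiefer-Wolfowitz inequality provides $y\in K_n$ with $\max_i|y_i^*-t(1-i/n)|\to0$. As $\sum_iw_i=1$, we get $1\ge w\cdot y^*\to t\int W$. Thus $\int W\le\exp\int\log W$, and $W$ is constant.
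\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:superballs}]
Let $X$ have density $f$ proportional to $e^{-|t|^p/p}$. Define $x(u)$ by $\Prob(|X|>x(u))=u$ and put $W(u)=2f(x(u))$. Then $x_W=x$ and $W'=x^{p-1}$, so $W$ is a profile with $f_W=f$.

The variable $|X|^p/p$ has a gamma distribution with mean and variance $1/p$. Hence $V(W)=1/p$, and $P_n(W)\subseteq n^{1/p}B^p_n$ by Jensen's inequality. The density of $Y^W$ is at least $e^{-nh(W)}$ on $n^{1/p}B^p_n$, so this body has volume at most $e^{nh(W)}$. Now apply Theorem~\ref{thm:profile}.
\end{proof}

\section{Observing a packing through Gaussian noise}\label{sec:noise}

Fix a sequence of packings, one in each dimension. We call a regular $W$ \defi{decodable} if there are a constant $M$ and measurable sets $D_j$, covering no point more than $M$ times, such that $\varphi_j(Y^W)\in D_j$ with high probability. We may intersect $D_j$ with the bounded support of $\varphi_j(Y^W)$. So by~\eqref{eq:gauge} and~\eqref{eq:aep},
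\begin{equation}\label{eq:decodable}
\rho\le e^{-nh(W)+o(n)}\quad\text{if $W$ is decodable.}
\end{equation}

Let $Z\in\R^n$ be a standard Gaussian vector, independent of everything else. Let $\Phi$ be the normal distribution function and put
\[
c_0=-\int_\R\Phi(t)\log\Phi(t)\,dt.
\]
If $X$ has a bounded, compactly supported density $g$, we write $I(g,s)$ for the entropy of $X+sZ_1$ minus the entropy of $X$.

\subsection{The list of plausible bodies}

\begin{lemma}\label{lem:list}
Let $W$ be decodable, let $W'$ be regular, and suppose $|x_W-x_{W'}|\le\eps$ everywhere, where $0<\eps\le s$. Then there are sets of indices $\Jcal(w)$, for $w\in\R^n$, such that
\[
|\Jcal(w)|\le M\exp\bigl(n(I(f_W,s)+3\eps/s)\bigr)
\]
and $j\in\Jcal(\varphi_j(Y^{W'})+sZ)$ with high probability.
\end{lemma}

\begin{proof}
Put $I=I(f_W,s)$ and let $\nu_w$ be the distribution of $w+sZ$. Define
\[
\Jcal(w)=\{j:\nu_w(D_j)\ge e^{-n(I+3\eps/s)}\}.
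\]
The bound on its size follows from $\sum_j\nu_w(D_j)\le M$.

Since $Z$ is rotation invariant, we may assume that $\varphi_j$ is the identity. Put $Y=Y^W$ and $U=Y+sZ$, and let $g$ be the density of $U_1$. By the law of large numbers, the event $A$ that
\[
Y\in D_j,\qquad|Y-U|\le2s\sqrt n,\qquad\prod_i\frac{f_W(Y_i)}{g(U_i)}\le e^{nI+o(n)}
\]
has high probability, for a suitable term $o(n)$. So with high probability $\Prob(A\mid U)\ge1/2$. The product above is the conditional density of $Y$ given $U$ with respect to $\nu_U$. Hence with high probability the part of $D_j$ within distance $2s\sqrt n$ of $U$ has $\nu_U$-measure at least $e^{-nI-o(n)}$.

Construct $Y^{W'}$ from the same uniform variables and signs as $Y$. Then $U'=Y^{W'}+sZ$ satisfies $|U'-U|\le\eps\sqrt n$. On the part of $D_j$ just described, the density of $\nu_{U'}$ with respect to $\nu_U$ is at least $\exp(-(4s\eps+\eps^2)n/(2s^2))\ge e^{-2.5\eps n/s}$. So $j\in\Jcal(U')$.
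\end{proof}

\begin{lemma}\label{lem:entropy}
Let $g=g_1+g_2$ be a bounded, compactly supported density, where $g_1\ge0$ is continuously differentiable and $g_2\ge0$ is even and nonincreasing on $[0,\infty)$. Then
\[
I(g,s)\le2c_0s\,g_2(0)+\frac{s^2}2\int_{g_1>0}\frac{(g_1')^2}{g_1}.
\]
\end{lemma}

\begin{proof}
The quantity $I(g,s)$ is the mutual information between $Z_1$ and $X+sZ_1$, so it is convex in $g$. Since $g_2$ is a mixture of indicators of centered intervals, it suffices to treat two cases.

If $g=g_1$, the bound follows from de Bruijn's identity, because convolution does not increase Fisher information.

If $g$ is uniform on $[-b,b]$, put $\psi(\alpha)=-(1-\alpha)\log(1-\alpha)$. This function is concave and vanishes at $0$, so it is subadditive. Therefore
\[
I(g,s)=\frac1{2b}\int_\R\psi\Bigl(\Phi\bigl(\tfrac{t-b}s\bigr)+\Phi\bigl(\tfrac{-t-b}s\bigr)\Bigr)dt\le\frac{2c_0s}{2b}.\qedhere
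\]
\end{proof}

\subsection{The uncertainty that remains}

The same constant $2c_0$ governs the difficulty of deciding on which side of a threshold a coordinate lies. There are two thresholds, $a$ and $-a$, and this factor of two will be decisive.

\begin{lemma}\label{lem:guess}
For every $\beta\in(0,2c_0)$ there are $R,\zeta>0$ with the following property. Let $Y$ have independent coordinates with an even density $g$. Let $a\ge0$ and $s,b>0$, and suppose $g\ge b$ on $[a-Rs,a+Rs]$. Let $r=1$, or let $r=2$ and $a\ge Rs$. Let $\Zcal(w)\subseteq\{0,\pm1\}^n$ depend measurably on $w\in\R^n$ and have at most $e^{r\beta bsn}$ elements. Then with high probability, uniformly in $\Zcal$,
\[
L_a(Y,z)>\zeta bs^2n\quad\text{for all }z\in\Zcal(Y+sZ).
\]
\end{lemma}

\begin{proof}
Let $H_2$ be the binary entropy function. For $\xi$ uniform on $[-R,R]$, let $\eta_R$ be the conditional entropy of $\sgn\xi$ given $\xi+Z_1$. As $R\to\infty$, the density of $\xi+Z_1$ multiplied by $2R$ tends to $1$ pointwise, and $\Prob(\xi>0\mid\xi+Z_1=t)\to\Phi(t)$. By Fatou's lemma, $\liminf2R\eta_R\ge\int H_2(\Phi)=2c_0$. Fix $R$ and $\alpha\in(0,1/2)$ with
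\begin{equation}\label{eq:margin}
2R(\eta_R-H_2(\alpha))>\beta.
\end{equation}

Consider the window $[a-Rs,a+Rs]$ and, if $r=2$, also its negative. If $Y_i$ lies in a window, declare $i$ \emph{active} with probability $b/g(Y_i)$, independently of the other coordinates. With high probability there are $N=(2rRbs+o(1))n$ active indices. For these write $Y_i=\chi_i(a+s\xi_i)$, where $\chi_i=\pm1$ records the window.

Condition on the active set, on the signs $\chi_i$, and on $Y_i,Z_i$ for inactive $i$. The $\xi_i$ are then independent and uniform on $[-R,R]$, and $Y+sZ$ is a function of the observations $\xi_i+\chi_iZ_i$. Each $z\in\Zcal(Y+sZ)$ yields a guess for $(\sgn\xi_i)$, namely $+1$ where $z_i=\chi_i$ and $-1$ elsewhere.

By the law of large numbers, with high probability the true sign vector has conditional probability at most $e^{-N\eta_R+o(n)}$ given the observations. At most $e^{r\beta bsn+NH_2(\alpha)}$ sign vectors lie within Hamming distance $\alpha N$ of a guess. By~\eqref{eq:margin} the product of these two bounds tends to $0$. So with high probability every guess has more than $\alpha N$ errors.

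By~\eqref{eq:loss}, an error at $i$ contributes at least $s|\xi_i|$ to the loss. With high probability at most $\alpha N/2$ active indices have $|\xi_i|\le\alpha R/4$. The loss is then at least $\alpha^2RsN/8$, and we can take $\zeta=\alpha^2R^2/5$.
\end{proof}

\section{Flattening the profile}\label{sec:flatten}

We now prove Theorem~\ref{thm:profile}. Since $P_n(W)\supseteq P_n(W+\theta)$, and $h(W+\theta)$ and $V(W+\theta)$ converge to $h(W)$ and $V(W)$ as $\theta\to0$, we may assume that $W$ is regular. By scaling we may also assume $W(1)=1$, so that $u\le W(u)\le1$.

Fix $\tau\in(0,1)$ and a sequence of packings of $(1+\tau)P_n(W)$. It suffices to prove the bound for these packings, with $c$ independent of $\tau$.

\subsection{A path of distributions}

Let $\sigma\in(0,1/4]$ be an absolute constant, to be chosen below. Put $u_0=\inf\{u:W(u)\ge1-\sigma\}$ and $d=1/W$, and let $\bar d$ be the mean of $d$ on $(u_0,1)$. For $0\le t\le1$ define $W_t$ by
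\[
\frac1{W_t}=d\ \text{ on }(0,u_0],\qquad\frac1{W_t}=(1-t)d+t\bar d\ \text{ on }(u_0,1].
\]
Each $W_t$ is nondecreasing and regular. We write $x_t,G_t,f_t$ for the associated functions. The density $f_1$ arises from $f_0$ by replacing its central part by a constant.

We have $x_t=x_0$ on $(0,u_0]$ and $x_t(u)-x_0(u)=t\int_{u_0}^u(d-\bar d)$ for $u>u_0$. Since $1\le d\le1+2\sigma$ on $(u_0,1]$, it follows that
\begin{equation}\label{eq:path}
\begin{gathered}
\min\{W,1-\sigma\}\le W_t\le1,\qquad|x_t-x_{t'}|\le|t-t'|,\\
0\le x_t(u)-x_0(u)\le2\sigma u,\qquad G_t(u)-G_0(u)\le\sigma u^2.
\end{gathered}
\end{equation}

By~\eqref{eq:decodable}, Theorem~\ref{thm:profile} follows from the next two statements.

\begin{proposition}\label{prop:flatten}
For a suitable absolute constant $\sigma$, the function $W_1$ is decodable.
\end{proposition}

\begin{lemma}
We have $h(W_1)-h(W)\ge\frac13(1+432\sigma^{-3})^{-1}V(W)$.
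\end{lemma}

\begin{proof}
Put $\phi=\log(d/\bar d)$ and $E=\int_{u_0}^1\phi^2$. On $(u_0,1)$ we have $|\phi|\le1$, and $e^\phi$ has mean $1$. Hence
\[
h(W_1)-h(W)=\int_{u_0}^1(e^\phi-1-\phi)\ge E/3.
\]
Also $V(W)\le\int_0^1\phi^2$, so we are done if $u_0=0$.

Otherwise $u_0\le W(u_0)=1-\sigma$. Concavity gives $0\le\phi(u)\le\log(2u_0/u)$ for $u\le u_0$, and so $V(W)\le E+4u_0$. It also gives $W\le1-2\sigma/3$ on $[u_0,(1+\sigma/3)u_0]$ and $W\ge1-\sigma/3$ on $[1-\sigma/3,1]$. Thus $|\phi|\ge\sigma/6$ throughout one of these intervals, and $E\ge\sigma^3u_0/108$.
\end{proof}

\subsection{Flat and non-flat profiles}

When the threshold $a$ is close to $0$, Lemma~\ref{lem:guess} offers only one window. We handle this in two ways, depending on $W$. For a small absolute constant $\kappa\le1/4$, call $W$ \defi{flat} if $W(\kappa)\ge1-\kappa$. We will have $\sigma\le\kappa$.

Say that $y$ is \defi{$t$-typical for $j$} if $\varphi_j^{-1}(y)$ is $W_t$-typical. Say that $j$ and $l$ are \defi{close at $y$} if $(y-c_j)\cdot(y-c_l)\ge-\kappa n$.

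\begin{lemma}\label{lem:flat}
One can choose $\kappa$ so that the following holds whenever $W$ is flat and $n$ is large. For given $j$ and $t$, there are at most $e^{0.67n}$ indices $l$ such that $j$ and $l$ are close at some point which is $t$-typical for both.
\end{lemma}

\begin{proof}
The difference $x_t(u)-(1-u)$ is nonnegative. It is at most $4\kappa$ for $u\ge\kappa$, and at most $1+\log(1/u)$ for $u<\kappa$. So a $W_t$-typical vector lies within distance $\eps(\kappa)\sqrt n$ of a signed permutation $x$ of $(1-i/n)_{i=1}^n$, where $\eps(\kappa)\to0$ as $\kappa\to0$. Note that $x\in Q$ and $|x|^2\le n/3$.

Let $y$ be a point as in the statement, and choose $x$ in this way for $\varphi_l^{-1}(y)$. By~\eqref{eq:identity}, condition~\eqref{eq:near} holds with $\lambda=1$ and
\[
r=\tfrac19+\tfrac13+\tfrac13+O(\kappa+\eps(\kappa)).
\]
We choose $\kappa$ so that $r\le0.78$. By~\eqref{eq:typical}, the body $(1+\tau)P_n(W)\supseteq(1+\tau)P_n(1)$ contains most of $Q$. So Lemma~\ref{lem:count} applies, and $\frac12\log(2\pi e\cdot0.78)-\log2+0.066<0.668$.
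\end{proof}

Fix this $\kappa$ and put $\mu=\kappa^3/(4\pi)$.

\begin{lemma}\label{lem:nonflat}
We always have $I(f_t,s)\le c_0s$. If $W$ is not flat and $s\le2c_0\mu$, then $I(f_t,s)\le(1-\mu)c_0s$.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:entropy} with $g_1=0$.

If $W$ is not flat, then $u_0\ge\kappa$, and by concavity $W$ has slope at least $\kappa$ on $(0,\kappa)$. The interval $J=[x_0(\kappa),x_0(\kappa)+\kappa/2]$ is contained in $[x_0(\kappa),x_0(\kappa/2)]$. On it $f_t=f_0$ decreases at rate $WW'/2\ge\kappa^2/4$.

Let $g_1$ be the even function which equals $\mu$ on $[0,x_0(\kappa)]$, equals $\mu\cos^2(\pi(y-x_0(\kappa))/\kappa)$ for $y\in J$, and vanishes beyond $J$. Then $|g_1'|\le\kappa^2/4$. So $g_2=f_t-g_1$ is nonincreasing on $[0,\infty)$, and hence nonnegative. Moreover $g_2(0)\le1/2-\mu$ and $\int(g_1')^2/g_1=\pi\kappa^2/2\le1$. Lemma~\ref{lem:entropy} gives $I(f_t,s)\le(1-2\mu)c_0s+s^2/2$.
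\end{proof}

\subsection{Proof of Proposition~\ref{prop:flatten}}

\emph{Absolute constants.} Put $\beta=2c_0(1-\mu/4)$ and $b=\frac12(1-\mu/2)$, and take $R,\zeta$ from Lemma~\ref{lem:guess}. Set
\[
\theta=\min\Bigl\{\frac\mu4,\,2c_0\mu R\Bigr\},\qquad\sigma=\min\Bigl\{\frac\mu4,\,\frac{\zeta b\theta^2}{2R^2},\,\frac{10^{-5}}2\Bigr\},\qquad s_u=\frac{\theta u}R.
\]

\emph{Constants depending on $W$ and $\tau$.} Put $u_1=\max\{u_0,\tau G_0(1)\}$, which lies in $(0,1)$. Choose a finite set $\Ucal\subseteq[u_1,1]$ which comes within $\sigma u_1^2/(4x_0(0))$ of every point of $[u_1,1]$. Choose $\eps>0$ such that
\begin{equation}\label{eq:step}
\eps\le s_u\quad\text{and}\quad3\eps/s_u<c_0\mu s_u/4\qquad\text{for all }u\in\Ucal.
\end{equation}

By~\eqref{eq:typical}, $W_0$ is decodable: take for $D_j$ the interiors of the bodies. We show that if $W_t$ is decodable and $t<t'\le\min\{t+\eps,1\}$, then $W_{t'}$ is decodable. After a number of steps independent of $n$ this proves the proposition.

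\emph{The new cells.} For $u\in\Ucal$ let $\Jcal_u$ be the lists given by Lemma~\ref{lem:list} for $W_t$, $W_{t'}$, and $s_u$. Given $y$ and a value of $Z$, call $j$ \emph{admissible} if $y$ is $t'$-typical for $j$ and $j\in\Jcal_u(y+s_uZ)$ for all $u\in\Ucal$. Say that $j$ \emph{owns} $y$ if $j$ is admissible and $y\in H_{jl}$ for every admissible $l\ne j$ which is close to $j$ at $y$.

Two owners are never close at $y$, because $H_{jl}\cap H_{lj}=\emptyset$. Typicality gives $|y-c_j|^2\le Bn$ for a constant $B$. As in Blichfeldt's argument, if there are $N$ owners then
\[
0\le\Bigl|\sum_{j\text{ owns }y}(y-c_j)\Bigr|^2\le NBn-N(N-1)\kappa n,
\]
so $N\le1+B/\kappa$. Hence the sets
\[
D'_j=\{y:\Prob_Z(j\text{ owns }y)\ge1/2\}
\]
cover no point more than $2(1+B/\kappa)$ times. Put $Y=Y^{W_{t'}}$. By Markov's inequality it remains to show that $j$ owns $\varphi_j(Y)$ with high probability.

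\emph{A failure produces a good prediction.} By Lemma~\ref{lem:list}, $j$ is admissible with high probability. Suppose that it is admissible but does not own $\varphi_j(Y)$. By Lemma~\ref{lem:signs} there are an admissible $l\neq j$, close to $j$, and an $m$ such that $z=z^{(m)}_{jl}$ satisfies
\[
S_m(Y)\ge z\cdot Y\ge(1+\tau)\,nG_0(m/n).
\]
On $(0,u_1]$ we have $G_{t'}\le(1+\tau/2)G_0$. Indeed, $G_{t'}=G_0$ on $(0,u_0]$, and $\sigma u^2\le\sigma\tau G_0(u)$ for $u\le\tau G_0(1)$. So~\eqref{eq:typical} forces $m/n>u_1$ for large $n$.

Let $u\in\Ucal$ be nearest to $m/n$, and put $a_u=x_{t'}(u)\le x_0(0)$. By typicality, $\frac1n\sum_i(|Y_i|-a_u)_+=G_{t'}(u)-a_uu+o(1)$. Using~\eqref{eq:path}, we get for large $n$
\begin{align*}
\tfrac1nL_{a_u}(Y,z)&\le G_{t'}(u)-G_0(m/n)+a_u(m/n-u)+o(1)\\
&\le\sigma u^2+2x_0(0)\,|m/n-u|+o(1)\le2\sigma u^2.
\end{align*}
Since $\Ucal$ is finite, it suffices to show for each $u\in\Ucal$ that with high probability
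\begin{equation}\label{eq:goal}
L_{a_u}\bigl(Y,z^{(m)}_{jl}\bigr)>2\sigma u^2n
\end{equation}
for all $m$ and all admissible $l\ne j$ which are close to $j$ at $\varphi_j(Y)$.

\emph{Case 1: $W$ is flat and $u\ge1/2$.} If $Y$ is typical, then by Lemma~\ref{lem:flat} the index $l$ lies in a set of size at most $e^{0.67n}$ which does not depend on $Y$. The variable $q_{a_u}(Y_1)$ takes its three values with probabilities $u/2$, $1-u$, and $u/2$. Apply Lemma~\ref{lem:chernoff} with all $p_q=1/2$, $h=\log2$, and $D=10^{-5}\ge2\sigma$. For fixed $l$ and $m$, inequality~\eqref{eq:goal} fails with probability at most $e^{-0.68n}$. A union bound finishes this case.

\emph{Case 2: $u<1/2$, or $W$ is not flat.} Since $W_{t'}\le1$, we have $a_u+Rs_u=a_u+\theta u\le x_{t'}((1-\theta)u)$. By concavity, $W((1-\theta)u)\ge(1-\theta)(1-\sigma)\ge2b$. So by~\eqref{eq:path}, $f_{t'}\ge b$ on $[a_u-Rs_u,a_u+Rs_u]$.

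If $u<1/2$, then $a_u\ge1-u\ge Rs_u$, and we take $r=2$. Otherwise $W$ is not flat and we take $r=1$. Since $\beta b\ge c_0(1-3\mu/4)$, Lemma~\ref{lem:nonflat} gives in both situations
\[
I(f_t,s_u)+c_0\mu s_u/4\le r\beta bs_u.
\]
By Lemma~\ref{lem:list} and~\eqref{eq:step}, the sets
\[
\Zcal(w)=\bigl\{z^{(m)}_{jl}:l\in\Jcal_u(\varphi_j(w)),\ l\ne j,\ 1\le m\le n\bigr\}
\]
therefore have at most $e^{r\beta bs_un}$ elements for large $n$. Finally, $\varphi_j(Y)+s_uZ=\varphi_j(Y+s_uZ')$, where $Z'$ is again a standard Gaussian vector independent of $Y$. So all vectors occurring in~\eqref{eq:goal} belong to $\Zcal(Y+s_uZ')$. By Lemma~\ref{lem:guess}, with high probability each of them has loss greater than $\zeta bs_u^2n\ge2\sigma u^2n$.

This proves~\eqref{eq:goal}, and with it Proposition~\ref{prop:flatten} and Theorem~\ref{thm:profile}. \qed

\end{document}
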